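\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\wass}{\mathsf{W}_1}
\newcommand{\gwass}{\mathsf{W}_1^{(\sigma)}}
\newcommand{\Lip}{\mathsf{Lip}_{1,0}}
\newcommand{\Gn}{\mathbb{G}_n^{(\sigma)}}
\newcommand{\GP}{G_P^{(\sigma)}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\diam}{\mathsf{diam}}

\title{A Short Proof of the Limit Theorem for the\\ Smooth Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smooth 1-Wasserstein distance (SWD) compares two distributions after Gaussian noise is added to both. Goldfeld, Greenewald and Kato proved that the SWD between an empirical measure and its population, multiplied by $\sqrt n$, converges in law to the supremum of a tight Gaussian process in every dimension, and they bounded its mean. Their proof uses metric entropy and chaining. We prove the whole theorem with the fundamental theorem of calculus, two Gaussian integrals, and the central limit theorem in Hilbert space. The idea is to move each sample's Gaussian to the origin, letting it widen along the way. The same computation gives explicit constants and, for $d\ge3$, improves the dependence on the noise level from $\sigma^{-\lfloor d/2\rfloor}$ to the optimal $\sigma^{1-d/2}$.
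\end{abstract}

\section{Introduction}

A generative model can be fitted by minimizing its distance to the empirical measure $P_n:=n^{-1}\sum_{i=1}^n\delta_{X_i}$ of independent samples from a distribution $P$ on $\R^d$. The statistical error of this procedure is governed by the distance from $P_n$ to $P$. For the 1-Wasserstein distance $\wass$ and $d\ge3$, that distance is typically of order $n^{-1/d}$ \cite{Dudley}. The smooth 1-Wasserstein distance (SWD) of \cite{GGNP,GG},
\[
\gwass(P,Q):=\wass(P*\mathcal N_\sigma,Q*\mathcal N_\sigma),\qquad \mathcal N_\sigma:=\mathcal N(0,\sigma^2\mathrm I_d),
\]
restores the rate $n^{-1/2}$. Goldfeld, Greenewald and Kato \cite[Theorem~1]{GGK} identified the limit law of $\sqrt n\,\gwass(P_n,P)$ and bounded its expectation under a summability condition on $P$. Their results on the bootstrap and on the limit laws of minimum distance estimators all rest on this theorem.

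\subsection{A Hilbert Space Proof and Contributions}

We give a short proof of \cite[Theorem~1]{GGK}, including the tightness of the limit process and the dependence of the moment bound on $\sigma$. Let $f_\sigma$ be the Gaussian smoothing of a 1-Lipschitz function $f$. We write down vectors $A_f$ and $B_x$ in a weighted $L^2$ space such that
\begin{equation}\label{eq:idea}
f_\sigma(x)-f_\sigma(0)=\langle A_f,B_x\rangle,\qquad \sup_f\|A_f\|<\infty,\qquad \E\|B_{X_1}\|^2<\infty .
\end{equation}
The empirical process is then a bounded linear image of a normalized sum of i.i.d.\ Hilbert space vectors. The limit law follows from the central limit theorem (CLT) for this sum, and the moment bound follows because variances add.

\subsection{Comparisons and Related Works}

The proof in \cite{GGK} bounds the derivatives of $f_\sigma$ up to order $\lfloor d/2\rfloor+1$ using Hermite polynomials. It then applies four theorems: the metric entropy estimate for H\"older balls, the uniform entropy Donsker theorem, a chaining maximal inequality \cite[Theorems 2.7.1, 2.5.2, 2.14.1]{VW}, and van der Vaart's theorem for assembling Donsker classes over a partition \cite{vdV}. None of these five steps is needed here. Sadhu, Goldfeld and Kato \cite{SGK} sharpen the moment bound, again through entropy. The recent finite-moment analysis of Yang and Zhang \cite{YZ} uses bracketing entropy.

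The closest arguments that avoid entropy work with the density of $(P_n-P)*\mathcal N_\sigma$. Bounding a transport cost by a weighted $L^2$ norm of this density goes back to Horowitz and Karandikar \cite{HK}; see also \cite{GGNP,CMP}. Zhang, Cheng and Reeves \cite{ZCR} express this as domination of the SWD by a Hilbert norm and obtain the rate $n^{-1/2}$ under more than $d+2$ moments. Their prefactor is of order $\sigma^{-d/2}$, which for odd $d$ falls short of \cite{GGK}. CLTs in $L^1$ and $L^2$ give the limit laws of the smooth total variation distance and $\chi^2$-divergence \cite{GK}. The Hilbert space CLT is applied to the smooth 2-Wasserstein distance in \cite[Remark~5.1]{GKNR}, under a sub-Gaussian condition. Proving Donsker theorems through Hilbert space embeddings is classical; see, e.g., \cite{Marcus}.

We borrow the weighted norm and the use of the Hilbert space CLT from these works, and apply them to a flux instead of a density. Representing $\wass$ by fluxes is Beckmann's formulation of optimal transport \cite[Chapter~4]{San}, and integrating over Gaussian widths is familiar from heat flow methods for random matching \cite{AST,Ledoux}. Our contribution is the choice of path and weight in Lemma~\ref{lem:factor}, which yields all parts of the theorem from one computation.

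\paragraph{Notation.} The Euclidean norm is $\|\cdot\|$, and $Pf:=\int f\dd P$. The vector $Z$ is standard Gaussian in $\R^d$, with density $\varphi$, and $f_\sigma(x):=\E f(x+\sigma Z)$. The 1-Lipschitz functions on $\R^d$ that vanish at $0$ form the class $\Lip$. The space $\ell^\infty(\Lip)$ of bounded real functions on $\Lip$ carries the supremum norm $\|\cdot\|_{\Lip}$. Subscripts on $\lesssim$ list the parameters on which the hidden constant depends.

\section{Background and preliminaries}\label{sec:background}

The proof uses three textbook facts.

\medskip\noindent\textbf{Duality.} The Kantorovich--Rubinstein formula \cite{Villani} states that $\wass(P,Q)=\sup_{f\in\Lip}(P-Q)f$ when $P$ and $Q$ have finite first moments. Define $Q^{(\sigma)}\in\ell^\infty(\Lip)$ by $Q^{(\sigma)}(f):=Qf_\sigma=(Q*\mathcal N_\sigma)f$, and set $\Gn:=\sqrt n\big(P_n^{(\sigma)}-P^{(\sigma)}\big)$. Since $\Lip=-\Lip$,
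\begin{equation}\label{eq:KR}
\sqrt n\,\gwass(P_n,P)=\sup_{f\in\Lip}\Gn(f)=\big\|\Gn\big\|_{\Lip}.
\end{equation}

\noindent\textbf{Lipschitz functions.} By Rademacher's theorem, a 1-Lipschitz function $f$ is differentiable Lebesgue almost everywhere. We set $\nabla f=0$ at the remaining points, so that $\nabla f$ is Borel and $\|\nabla f\|\le1$.

\medskip\noindent\textbf{Hilbert space CLT.} The following statement is standard (cf.\ \cite[Section~1.8]{VW}). Appendix~\ref{app:clt} recalls its derivation from the CLT in $\R^m$.

\begin{lemma}[CLT in Hilbert space]\label{lem:clt}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ centered random vectors in a separable real Hilbert space $H$, with $\E\|\xi_1\|_H^2<\infty$, and let $\Gamma_n:=n^{-1/2}\sum_{i=1}^n\xi_i$. Then $\E\|\Gamma_n\|_H^2=\E\|\xi_1\|_H^2$, and $\Gamma_n\dto\Gamma$ for a centered Gaussian vector $\Gamma$ in $H$ with the same covariance as $\xi_1$.
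\end{lemma}

\section{Limit distribution of the smooth Wasserstein distance}\label{sec:main}

When $P\|x\|^2<\infty$, write $\GP$ for a centered Gaussian process on $\Lip$ whose covariance at $(f,g)$ is $\mathsf{Cov}_P(f_\sigma,g_\sigma)$. This covariance is finite because $f_\sigma$ and $g_\sigma$ are 1-Lipschitz. The next result contains \cite[Theorem~1]{GGK}, where $0<\sigma\le1$ is a standing assumption.

\begin{theorem}[SWD limit distribution]\label{thm:main}
Let $\sigma>0$, and let $(I_j)_{j\ge1}$ partition $\R^d$ into nonempty measurable sets with $K:=\sup_j\diam(I_j)<\infty$. Put $M_j:=\sup_{x\in I_j}\|x\|$ and suppose that
\begin{equation}\label{eq:cond}
S:=\sum_{j\ge1}M_jP(I_j)^{1/2}<\infty .
\end{equation}
Then $\GP$ has a tight version in $\ell^\infty(\Lip)$. For this version,
\[
\Gn\dto\GP\ \text{ in }\ell^\infty(\Lip)
\qquad\text{and}\qquad
\sqrt n\,\gwass(P_n,P)\dto\sup_{f\in\Lip}\GP(f).
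\]
Moreover, for every $n$,
\begin{equation}\label{eq:moment}
\Big(n\,\E\big[\gwass(P_n,P)^2\big]\Big)^{1/2}\le 3\sqrt d\,2^{d/4}\Lambda S,
\qquad
\Lambda:=\int_0^1\Big(\frac{\sigma+K}{\sigma+K(1-t)}\Big)^{d/2}\dd t .
\end{equation}
In particular, $\sqrt n\,\E\big[\gwass(P_n,P)\big]\lesssim_{d,K}\sigma^{-\lfloor d/2\rfloor}S$ for $0<\sigma\le1$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. For $x\in I_j$, we obtain \eqref{eq:idea} by differentiating
\[
t\longmapsto \E f\big(tx+s_j(t)Z\big),\qquad s_j(t)=\sigma+t(1-t)\diam(I_j),
\]
which runs from $f_\sigma(0)$ to $f_\sigma(x)$. At time $t$, the Gaussians attached to the points of $I_j$ have a common width $s_j(t)$ and centers in $tI_j$. They are at most $1/(1-t)$ widths apart, however small $\sigma$ is. A single Gaussian weight therefore serves the whole cell.

\begin{remark}[On the hypotheses]
The assumption $P\|x\|^2<\infty$ of \cite{GGK} is automatic, since $P\|x\|^2\le\sum_jM_j^2P(I_j)\le S^2$. The cells need not be convex or have interior points. We also need no lower bound on $M_j$, whereas \cite[Theorem~1]{SGK} assumes $M_j\ge1$.
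\end{remark}

\begin{remark}[Dependence on $\sigma$]
Let $R:=1+K/\sigma$. The ratio in the definition of $\Lambda$ is at most $\min\{R,(1-t)^{-1}\}$, so
\[
\Lambda\le R^{d/2-1}+\int_{1/R}^1t^{-d/2}\dd t\le
\begin{cases}
2,& d=1,\\
1+\log R,& d=2,\\
3R^{d/2-1},& d\ge3.
\end{cases}
\]
For $d\ge3$ and $\sigma\le1$, the prefactor is thus $\sigma^{1-d/2}$. Theorem~1 and Corollary~1 of \cite{SGK} give $\sigma^{1-\alpha}$ for any $\alpha>d/2$, and $\sigma^{1-d/2}\log n$, respectively.

The exponent $1-d/2$ is optimal in a bound valid for all $n$. Let $P$ be uniform on $[0,1]^d$. For a small $c=c(d)>0$, the balls of radius $2cn^{-1/d}$ about the samples cover at most half of the cube, so $\wass(P_n,P)\ge cn^{-1/d}$. The triangle inequality gives $\gwass\ge\wass-2\sigma\sqrt d$. Taking $\sigma=cn^{-1/d}/(4\sqrt d)$ yields $\sqrt n\,\gwass(P_n,P)\gtrsim_d\sigma^{1-d/2}$.
\end{remark}

\section{Minimum Smooth Wasserstein Estimation}\label{sec:mswe}

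The applications in \cite{GGK} need convergence of the whole process $\Gn$, which Theorem~\ref{thm:main} supplies. As an illustration, we recover \cite[Theorem~4]{GGK}. Let $\Theta\subset\R^{d_0}$ be compact, and let $(Q_\theta)_{\theta\in\Theta}$ be distributions on $\R^d$ with finite first moments.

\begin{corollary}[Minimal SWD limit distribution]\label{cor:mswe}
Let $P=Q_{\theta^\star}$ satisfy \eqref{eq:cond}, with $\theta^\star$ interior to $\Theta$. Suppose that $\theta\mapsto Q_\theta$ is weakly continuous and takes the value $P$ only at $\theta^\star$. Suppose also that $\theta\mapsto Q_\theta^{(\sigma)}$ has an injective Fr\'echet derivative $D:\R^{d_0}\to\ell^\infty(\Lip)$ at $\theta^\star$. Then
\[
\sqrt n\inf_{\theta\in\Theta}\gwass(P_n,Q_\theta)\dto\inf_{t\in\R^{d_0}}\big\|\GP-Dt\big\|_{\Lip}.
\]
\end{corollary}

The deduction is in Appendix~\ref{app:mswe}. As in \cite{GGK}, it follows the linearization method of Pollard \cite{Pollard}.

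\section{Summary and concluding remarks}

The limit theorem for the SWD reduces to the Hilbert space CLT through the explicit factorization \eqref{eq:idea}. The argument is the same in every dimension and uses only the first derivative of the test function. We have not tried to optimize the constant in $d$, and we do not claim that Condition~\eqref{eq:cond} is necessary. Each cell is joined to the origin by its own path, and the costs of these paths are added. Accounting for their overlap may lead to a weaker condition.

\section*{Appendices}
\appendix

\section{Proofs for Sections \ref{sec:background} and \ref{sec:main}}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We first construct the factorization.

\begin{lemma}[Factorization]\label{lem:factor}
Under \eqref{eq:cond}, there are a separable Hilbert space $H$, vectors $A_f\in H$ for $f\in\Lip$, and a measurable map $x\mapsto B_x\in H$ with the following properties. For all $x$ outside one $P$-null set,
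\begin{equation}\label{eq:factor}
f_\sigma(x)-f_\sigma(0)=\langle A_f,B_x\rangle_H\qquad\text{for every }f\in\Lip .
\end{equation}
Furthermore,
\begin{equation}\label{eq:norms}
\sup_{f\in\Lip}\|A_f\|_H^2\le(4\pi)^{d/2}\Lambda S,
\qquad
\int\|B_x\|_H^2\dd P(x)\le 9d\,(2\pi)^{-d/2}\Lambda S .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j:=M_jP(I_j)^{1/2}$ and $J:=\{j:a_j>0\}$. For $j\in J$, pick $c_j\in I_j$ and note that $K_j:=\diam(I_j)\le\min\{K,2M_j\}$. For $t\in[0,1]$ and $x\in I_j$, define
\[
s_j(t):=\sigma+K_jt(1-t),\qquad
h_x(t):=\frac{t(x-c_j)}{s_j(t)},\qquad
r(t):=\frac{\sigma+K}{\sigma+K(1-t)}\ge1 .
\]
We often omit the argument $t$. Since $b\mapsto b/(\sigma+b(1-t))$ increases on $[0,\infty)$ and $tK_j\le K$,
\begin{equation}\label{eq:path}
\|h_x\|\le\frac{tK_j}{\sigma+tK_j(1-t)}\le r,
\qquad\text{and also}\qquad |s_j'|\le K_j\le2M_j .
\end{equation}

\emph{The identity.} Fix $x\in I_j$ and let $F(t):=\E f(tx+s_j(t)Z)$. The difference quotients of the integrand are bounded by $\|x\|+K_j\|Z\|$, so $F$ is Lipschitz. For each $t$, the point $tx+s_j(t)Z$ has a density, so $f$ is almost surely differentiable there. By dominated convergence we may differentiate under the expectation, and $F(1)-F(0)=\int_0^1F'(t)\dd t$ reads
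\begin{align}
f_\sigma(x)-f_\sigma(0)
&=\int_0^1\!\!\int_{\R^d}\nabla f(tx+s_jz)\cdot(x+s_j'z)\,\varphi(z)\dd z\dd t\notag\\
&=\int_0^1\!\!\int_{\R^d}\nabla f(tc_j+s_ju)\cdot\big(x+s_j'(u-h_x)\big)\varphi(u-h_x)\dd u\dd t ,\label{eq:ftc}
\end{align}
where $u=z+h_x$. In the last integrand, the first factor does not involve $x$ and the rest does not involve $f$.

Let $H$ be the space of $\R^d$-valued functions on $J\times[0,1]\times\R^d$ that are square integrable with the weight
\[
w(j,t,u):=a_j\,r^{-d/2}e^{-\|u\|^2/(4r^2)},
\]
using counting measure in $j$ and Lebesgue measure in $(t,u)$. Set
\[
A_f(j,t,u):=\nabla f(tc_j+s_ju),\qquad
B_x(j,t,u):=\frac{\big(x+s_j'(u-h_x)\big)\varphi(u-h_x)}{w(j,t,u)}\quad\text{if }x\in I_j,
\]
and $B_x(j,t,u):=0$ if $x\notin I_j$. We check below that both functions lie in $H$. Then \eqref{eq:ftc} is exactly \eqref{eq:factor} for $x\in\bigcup_{j\in J}I_j$. Every other cell is either $P$-null or equal to $\{0\}$, and in the latter case both sides of \eqref{eq:factor} vanish.

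\emph{The two norms.} Since $\|\nabla f\|\le1$ and $\int e^{-\|u\|^2/(4r^2)}\dd u=(4\pi)^{d/2}r^d$,
\[
\|A_f\|_H^2\le(4\pi)^{d/2}\sum_{j\in J}a_j\int_0^1r^{d/2}\dd t=(4\pi)^{d/2}\Lambda S .
\]
Next, $r\ge1$ and $\|h_x\|\le r$ give $\|z+h_x\|^2/(4r^2)\le(\|z\|^2+1)/2$. Hence, for $x\in I_j$ with $j\in J$,
\begin{align*}
\|B_x\|_H^2
&=\frac1{a_j}\int_0^1r^{d/2}\int_{\R^d}\|x+s_j'z\|^2\,\varphi(z)^2\,e^{\|z+h_x\|^2/(4r^2)}\dd z\dd t\\
&\le\frac{\sqrt e\,(2\pi)^{-d/2}}{a_j}\int_0^1r^{d/2}\,\E\|x+s_j'Z\|^2\dd t
\ \le\ 9d\,(2\pi)^{-d/2}\Lambda\,\frac{M_j^2}{a_j}.
\end{align*}
The last step uses $\E\|x+s_j'Z\|^2=\|x\|^2+d|s_j'|^2\le5dM_j^2$, from \eqref{eq:path}, and $5\sqrt e<9$. Because $P(I_j)M_j^2/a_j=a_j$, integrating against $P$ proves \eqref{eq:norms}.

Finally, $B_x(j,t,u)$ is jointly measurable, so $x\mapsto\langle g,B_x\rangle_H$ is measurable for each $g\in H$ by Fubini's theorem. As $H$ is separable, $x\mapsto B_x$ is measurable.
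\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define the bounded linear map $T:H\to\ell^\infty(\Lip)$ by $(Tg)(f):=\langle A_f,g\rangle_H$. Apply Lemma~\ref{lem:clt} to $\xi_i:=B_{X_i}-\E B_{X_i}$. Centering removes the constant $f_\sigma(0)$ from \eqref{eq:factor}. Thus, almost surely, $\langle A_f,\xi_i\rangle_H=f_\sigma(X_i)-Pf_\sigma$ for all $f$ and $i$, and so
\[
\Gn=T\Gamma_n\dto T\Gamma .
\]
The process $T\Gamma$ is centered Gaussian, with covariance
\[
\E\big[\langle A_f,\xi_1\rangle_H\langle A_g,\xi_1\rangle_H\big]=\mathsf{Cov}_P(f_\sigma,g_\sigma),\qquad f,g\in\Lip .
\]
It is tight because it is a continuous image of a random element of the complete separable space $H$. It is therefore the required version of $\GP$. The supremum is a continuous function on $\ell^\infty(\Lip)$, so \eqref{eq:KR} gives the limit of $\sqrt n\,\gwass(P_n,P)$.

By \eqref{eq:KR} and \eqref{eq:norms},
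\[
n\,\E\big[\gwass(P_n,P)^2\big]
\le\sup_f\|A_f\|_H^2\;\E\|\Gamma_n\|_H^2
\le\sup_f\|A_f\|_H^2\;\E\|B_{X_1}\|_H^2
\le9d\,2^{d/2}\Lambda^2S^2,
\]
which is \eqref{eq:moment}. Lastly, $r(t)\le1+K/\sigma$ and $r(t)\le(1-t)^{-1}$. For $\sigma\le1$ this gives
\[
\Lambda\le(1+K/\sigma)^{(d-1)/2}\int_0^1\frac{\dd t}{\sqrt{1-t}}\le2(1+K)^{(d-1)/2}\sigma^{-\lfloor d/2\rfloor},
\]
since $(d-1)/2\le\lfloor d/2\rfloor$. The bound on the mean now follows from \eqref{eq:moment} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:clt}}\label{app:clt}

The cross terms in $\E\|\Gamma_n\|_H^2$ vanish by independence, which proves the first claim. The covariance operator of $\xi_1$ is positive and has finite trace $\E\|\xi_1\|_H^2$. It thus has an orthonormal eigenbasis $(e_k)$ with summable eigenvalues $\lambda_k\ge0$. Put $\Gamma:=\sum_k\sqrt{\lambda_k}\,\gamma_ke_k$ with i.i.d.\ standard normal $\gamma_k$. The series converges in $H$ almost surely, because $\E\sum_k\lambda_k\gamma_k^2<\infty$.

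Let $\pi_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. Both $\E\|\Gamma_n-\pi_m\Gamma_n\|_H^2$ and $\E\|\Gamma-\pi_m\Gamma\|_H^2$ equal $\sum_{k>m}\lambda_k$. For any bounded 1-Lipschitz $\psi:H\to\R$, it follows that
\[
\big|\E\psi(\Gamma_n)-\E\psi(\Gamma)\big|
\le\big|\E\psi(\pi_m\Gamma_n)-\E\psi(\pi_m\Gamma)\big|+2\Big(\sum_{k>m}\lambda_k\Big)^{1/2}.
\]
Let $n\to\infty$, using the CLT in $\R^m$, and then let $m\to\infty$. Bounded Lipschitz functions determine convergence in distribution, so $\Gamma_n\dto\Gamma$. \qed

\section{Proofs for Section \ref{sec:mswe}}\label{app:mswe}

\begin{proof}[Proof of Corollary \ref{cor:mswe}]
Let $\Delta(\theta):=Q_\theta^{(\sigma)}-P^{(\sigma)}$. By truncation and dominated convergence, $\|\Delta(\theta)\|_{\Lip}$ is the supremum of $(Q_\theta-P)f_\sigma$ over bounded $f\in\Lip$. Each of these functions of $\theta$ is continuous, so the norm is lower semicontinuous. It is positive for $\theta\ne\theta^\star$, because the characteristic function of $\mathcal N_\sigma$ has no zeros. Using differentiability and the injectivity of $D$ near $\theta^\star$, and compactness away from $\theta^\star$, we find $c>0$ with
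\[
\|\Delta(\theta)\|_{\Lip}\ge c\|\theta-\theta^\star\|\quad(\theta\in\Theta),
\qquad
\|Dt\|_{\Lip}\ge c\|t\|\quad(t\in\R^{d_0}).
\]
For $L\in\ell^\infty(\Lip)$, set
\[
\Psi_n(L):=\inf_{\theta\in\Theta}\|L-\sqrt n\,\Delta(\theta)\|_{\Lip},
\qquad
\Psi(L):=\inf_{t\in\R^{d_0}}\|L-Dt\|_{\Lip}.
\]
Write $\theta=\theta^\star+t/\sqrt n$. Comparison with $t=0$ shows that both infima may be restricted to $\|t\|\le2\|L\|_{\Lip}/c$. On this ball, $\sqrt n\,\Delta(\theta^\star+t/\sqrt n)$ is defined for large $n$ and converges uniformly to $Dt$. Hence $\Psi_n(L)\to\Psi(L)$.

Each $\Psi_n$ is 1-Lipschitz, so $\Psi_n(Tg_n)\to\Psi(Tg)$ whenever $g_n\to g$ in $H$. This is the hypothesis of the extended continuous mapping theorem \cite[Theorem~1.11.1]{VW}, which turns $\Gamma_n\dto\Gamma$ into $\Psi_n(T\Gamma_n)\dto\Psi(T\Gamma)$. Since $T\Gamma=\GP$ and $\Psi_n(T\Gamma_n)=\sqrt n\inf_\theta\gwass(P_n,Q_\theta)$ almost surely, the claim follows.
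\end{proof}

\end{document}
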